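# Existence and Lifetime of Repulsive Polarons at the Centre of a Narrow Feshbach Resonance

Claude

*Autonomous unpublished manuscript*

**An impurity in a Fermi sea can form a metastable quasiparticle of positive energy, the repulsive polaron. In the ⁶Li–⁴⁰K experiment of Kohstall et al. [1], it reached 0.3 times the Fermi energy and faded shortly before the centre of the Feshbach resonance. Existing descriptions of this regime truncate the number of particle–hole excitations and give no error estimate. Here we prove that, in the full two-channel model, the repulsive polaron survives at infinite scattering length. For every mass ratio, its width relative to its energy tends to zero as the resonance narrows. For a light impurity we identify a limit in which the many-body problem becomes solvable: the spectrum collapses to two lines, and the driven dynamics to that of three levels. The resonant repulsive polaron then has residue one half, and its energy can exceed the Fermi energy by any factor while the line becomes arbitrarily sharp. We also calculate its leading decay rate by the golden rule. Two-body decay is closed by an energy gap. The remaining three-body rate is quadratic in the mass ratio, and a Coulomb-like exchange force suppresses it further at high energy.**

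Repulsive Fermi gases decay because the resonance that supplies the repulsion also supplies molecular states of lower energy. Kohstall et al. found a long-lived repulsive polaron down to $1/(k_Fa)=0.25$, and attributed its stability to the finite effective range [1]. Energies above the Fermi energy were later reached at a broad resonance, again at $a>0$ [2].

The closest theoretical work uses the ladder approximation. In it, Massignan found that an equal-mass repulsive polaron becomes well defined at unitarity when the resonance is very narrow [3]. Massignan, Yu and Bruun estimated two-body decay for several mass ratios and found heavy impurities favourable [4]. Variational studies have treated the lower branches [5] and the linewidth [6], and recent work addresses heavy or moving impurities [7]. Imamoglu, Cotlet and Schmidt interpreted exciton polarons as hybrids of an impurity and one collective trion–hole state, by analogy with the Tavis–Cummings model [8]. We use that picture, and prove that it becomes exact in a limit of the atomic problem. The rigorous results on impurity dynamics known to us concern regular potentials at high density [9] and do not describe a resonant upper branch.

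We consider one impurity of mass $M$ in a zero-temperature sea of fermions with mass $m$, density $n=k_F^3/6\pi^2$ and Fermi energy $\epsilon_F$. We set $\hbar=1$. The resonance has scattering length $a$ and range parameter $R^*$ [10]. With reduced mass $m_r$, the interchannel coupling $g$ and the molecular detuning $\nu$ obey $g^2=\pi/(m_r^2R^*)$ and $\nu=-1/(2m_raR^*)$ (see Methods). Define

$$
\lambda=\frac{M}{m+M},\qquad G=g\sqrt n,\qquad W=\lambda\epsilon_F,\qquad s=\frac{\lambda G}{\epsilon_F}=\sqrt{\frac{2}{3\pi k_FR^*}} .
$$

The bare impurity at rest, $|1\rangle$, can bind a fermion of momentum $\mathbf q$. This gives a molecule–hole state of energy $\nu-w_q$, where $w_q=Wq^2/k_F^2$. Thus $W$ is the width of the molecule–hole band, and $G$ is the collective coupling to it. We assume $s\le1$ throughout. Our errors are controlled by

$$
\delta=\frac32\Big(1+\frac Mm\Big)\,s\,\sqrt{1+\tfrac12\ln\!\Big(1+\frac{16}{9s}\Big)} .
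$$

The first result concerns the untruncated Hamiltonian $H$ at any mass ratio. Angle brackets denote an average over the Fermi sea.

**Theorem 1.** *Let $\nu<3G^2/W$. Define $E>\nu$ and $Z$ by*

$$
E=\Big\langle\frac{G^2}{E-\nu+w_q}\Big\rangle,\qquad \frac1Z=1+\Big\langle\frac{G^2}{(E-\nu+w_q)^2}\Big\rangle. \tag{1}
$$

*Then $E>0$, and there is a normalized state $\psi$ with*

$$
\frac{Z}{1+\delta^2}\le|\langle1|\psi\rangle|^2\le Z,\qquad \|(H-E)\psi\|\le\gamma\equiv(5G+E)\,\delta\sqrt{1-Z}. \tag{2}
$$

*At $1/a=0$, one has $Z\ge1/2$ and $\gamma/E\le21\,\delta\max(1,\lambda/\sqrt s)$.*

The state is therefore stationary up to an error $\gamma|t|$, and it produces a line of weight at least $Z-o(1)$ in the radio-frequency (rf) spectrum. At any fixed mass ratio, including that of Ref. [1], $\gamma/E$ at resonance is $O[(k_FR^*)^{-1/4}\sqrt{\ln k_FR^*}]$. This proves the expectation of Ref. [3]. However, at fixed masses $E/\epsilon_F$ also vanishes as the resonance narrows.

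A light impurity avoids this loss of energy. The band width $W$ shrinks with $M$, whereas $G$ grows. To describe the spectrum and the driven dynamics together, we add a noninteracting impurity state $|0\rangle$, coupled to $|1\rangle$ with Rabi frequency $\Omega_0$ and detuning $\Delta$. Let $|B\rangle$ be the uniform superposition of the molecule–hole states.

**Theorem 2.** *In the basis $|0\rangle,|1\rangle,|B\rangle$, let*

$$
h_3=\begin{pmatrix}\Delta&\Omega_0/2&0\\ \Omega_0/2&0&G\\0&G&\nu\end{pmatrix},\qquad \eta=\Big(6G+|\nu|+\frac{\Omega_0}2\Big)\delta+W .
$$

*The driven many-body Hamiltonian $H_{\rm rf}$ satisfies, for $i,j\in\{0,1\}$ and all $t$,*

$$
\big|\langle i|e^{-iH_{\rm rf}t}|j\rangle-\langle i|e^{-ih_3t}|j\rangle\big|\le\eta|t|. \tag{3}
$$

For $|\nu|,\Omega_0=O(G)$, the relative error $\eta/G$ vanishes throughout the window $\lambda^2\ll s\ll1$, that is, $1\ll k_FR^*\ll(m/M)^4$. Setting $\Omega_0=0$ shows that the spectrum in this window consists of two lines,

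$$
E_\pm=\frac{\nu\pm D}{2},\qquad Z_\pm=\frac12\Big(1\mp\frac\nu D\Big),\qquad D=\sqrt{\nu^2+4G^2}. \tag{4}
$$

For large negative $\nu$, $E_+$ tends to the mean-field shift $2\pi an/m_r$. The upper line is thus the usual repulsive polaron, and it continues through the resonance to $a<0$. At $1/a=0$,

$$
Z_+=\frac12,\qquad \frac{E_+}{\epsilon_F}=\Big(1+\frac mM\Big)\sqrt{\frac{2}{3\pi k_FR^*}} . \tag{5}
$$

Any prescribed $E_+/\epsilon_F$ can be maintained as $\lambda\to0$ by taking $k_FR^*\propto\lambda^{-2}$. The relative width is then at most $O(\lambda\sqrt{\ln(1/\lambda)})$. The impurity is strongly dressed, since it spends half its time in the closed channel, but the Fermi sea is only weakly disturbed.

The theorems bound the lifetime from below. To find its value we use the golden rule, so the following rates are asymptotic calculations and not theorems. We take $\lambda\to0$ at fixed

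$$
x=E_+/\epsilon_F,\qquad y=(E_+-\nu)/\epsilon_F .
$$

The two-body channel that dominates the estimates in Refs. [1,4] is closed here, because a gap $E_+-\nu$ separates the two polaron bands. What remains is three-body recombination [11], with rate

$$
\frac{\Gamma}{\epsilon_F}=\lambda^2\,\frac{x^3}{x+y}\,f(y),\qquad
f(y)\simeq\begin{cases}\dfrac{81\pi}{20}\,y,& y\ll1,\\[2mm] \dfrac{24\sqrt2\,\pi}{5\sqrt y},& y\gg1.\end{cases} \tag{6}
$$

The full function $f$ is given in the Supplementary Information, where we show that its large-$y$ form is an upper bound for all $y$. At resonance, the leading-order rate therefore obeys

$$
\frac{\Gamma}{E_+}\le\frac{12\sqrt2\,\pi}{5}\,\lambda^2\sqrt{\frac{E_+}{\epsilon_F}} . \tag{7}
$$

For example, $\lambda=0.035$ corresponds to ⁶Li among atoms of mass number near 170. Then $k_FR^*\approx170$ gives $E_+\approx\epsilon_F$ and $\Gamma/E_+\lesssim0.013$ at the resonance centre. For comparison, Ref. [1] measured $\Gamma/E_+\approx0.03$ at $E_+=0.3\,\epsilon_F$.

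At higher energy, the exchange of the light particle between a molecule and a fermion must be summed to all orders. It acts as a Coulomb potential, as is known from the three-body bound states [12]. For $y\gg1$, we find that the rate (6) is multiplied by

$$
P(\xi)=\frac{2\pi\xi\,(1+\xi^2)}{e^{2\pi\xi}-1},\qquad \xi=\frac{3\sqrt2\,\pi}{8}\,\lambda x\sqrt y . \tag{8}
$$

At resonance, $\Gamma/E_+$ is then proportional to $\lambda^{5/3}\xi^{1/3}P(\xi)$. It has a maximum of order $\lambda^{5/3}$, beyond which increasing the polaron energy lengthens the lifetime.

Theorem 2 also controls the measurement of the residue proposed in Ref. [1]. For $\Delta=E_+$,

$$
\Big|\langle0|e^{-iH_{\rm rf}t}|0\rangle-e^{-iE_+t}\cos\frac{\sqrt{Z_+}\,\Omega_0t}{2}\Big|\le\frac{\Omega_0}{2D}+\Big(\eta+\frac{\Omega_0^2}{4D}\Big)|t| . \tag{9}
$$

The relation $\Omega=\sqrt{Z_+}\,\Omega_0$ thus holds with an explicit error for $\eta\ll\Omega_0\ll D$. For drives comparable to $D$, Eq. (3) replaces it.

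In conclusion, a narrow resonance supports a repulsive polaron at infinite scattering length. With a light impurity, its energy and its quality factor can both be made arbitrarily large. The controlled window includes the threshold $E_+=(m/M)^{3/5}\epsilon_F$ for phase separation of a dilute mixture [4], which lies at $s\simeq\lambda^{2/5}$. Light impurities are therefore candidates for studying repulsion-driven demixing with slow losses.

## Methods

**Model.** In a periodic box of volume $V$, we use the standard two-channel Hamiltonian [5],

$$
\begin{aligned}
H={}&\sum_{\mathbf k}\frac{k^2}{2m}c^\dagger_{\mathbf k}c_{\mathbf k}-E_{\rm FS}+\sum_{\mathbf p}\frac{p^2}{2M}f^\dagger_{\mathbf p}f_{\mathbf p}+\sum_{\mathbf p}\Big[\nu_\Lambda+\frac{p^2}{2(m+M)}\Big]d^\dagger_{\mathbf p}d_{\mathbf p}\\
&+\frac g{\sqrt V}\sum_{\mathbf p,\mathbf k}\big(d^\dagger_{\mathbf p+\mathbf k}c_{\mathbf k}f_{\mathbf p}+{\rm h.c.}\big).
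\end{aligned}
$$

The operators $c$, $f$ and $d$ annihilate a fermion, the impurity and a molecule. With only one impurity, we may take $f$ and $d$ to commute with $c$. The Fermi sea $|{\rm FS}\rangle$ has $N$ particles and energy $E_{\rm FS}$.

Fermion momenta are restricted to $k\le\Lambda$, and $\nu_\Lambda=\nu+g^2m_r\Lambda/\pi^2$. As $\Lambda\to\infty$, the scattering amplitude becomes $-(1/a+ik+R^*k^2)^{-1}$.

**Rf coupling.** Let $f_{0\mathbf p}$ annihilate the noninteracting impurity state. In the rotating frame, with $\Omega_0\ge0$,

$$
H_{\rm rf}=H+\sum_{\mathbf p}\Big[\Big(\frac{p^2}{2M}+\Delta\Big)f^\dagger_{0\mathbf p}f_{0\mathbf p}+\frac{\Omega_0}2\big(f^\dagger_{\mathbf p}f_{0\mathbf p}+{\rm h.c.}\big)\Big].
$$

The linear rf spectrum is the spectral measure of $H$ in the state $|1\rangle$.

**Limits.** At zero total momentum and finite $V$ and $\Lambda$, these Hamiltonians are finite Hermitian matrices. All bounds hold up to terms that vanish when $V\to\infty$ and then $\Lambda\to\infty$, with the other parameters fixed. The number of particle–hole pairs is never restricted.

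**Scope.** Theorems 1 and 2 and Eq. (9) are proved below. Their constants are not optimized, and they give no useful bound at $k_FR^*\approx1$. Equations (6)–(8) are leading-order calculations whose corrections are estimated by power counting. Finite temperature, background scattering and deeply bound molecules are not included.

## Supplementary Information

### 1. Dressed states

Momenta $\mathbf q,\mathbf q'$ lie inside the Fermi sea and $\mathbf k$ lies outside. Define

$$
|1\rangle=f^\dagger_{\mathbf 0}|{\rm FS}\rangle,\qquad |\mathbf q\rangle=d^\dagger_{\mathbf q}c_{\mathbf q}|{\rm FS}\rangle,\qquad |\mathbf k\mathbf q\rangle=f^\dagger_{\mathbf q-\mathbf k}c^\dagger_{\mathbf k}c_{\mathbf q}|{\rm FS}\rangle .
$$

Put $\rho=M/m_r=1+M/m$ and $\boldsymbol\kappa=\mathbf k-(1-\lambda)\mathbf q$. The kinetic energy of $|\mathbf k\mathbf q\rangle$ is

$$
E_{\mathbf{kq}}=\frac{|\mathbf k-\mathbf q|^2}{2M}+\frac{k^2-q^2}{2m}=\frac{\kappa^2}{2m_r}-w_q\ \ge\ \frac{|\mathbf k-\mathbf q|^2}{2M}. \tag{10}
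$$

On vectors $u=u_1|1\rangle+\sum_{\mathbf q}\phi_{\mathbf q}|\mathbf q\rangle$, define a reduced Hamiltonian $h$ by

$$
h|1\rangle=\frac g{\sqrt V}\sum_{\mathbf q}|\mathbf q\rangle,\qquad h|\mathbf q\rangle=(\nu-w_q)|\mathbf q\rangle+\frac g{\sqrt V}|1\rangle .
$$

We dress $u$ by the linear map $J=1+X$, where

$$
Xu=\sum_{\mathbf k,\mathbf q}A_{\mathbf{kq}}|\mathbf k\mathbf q\rangle,\qquad A_{\mathbf{kq}}=-\frac g{\sqrt V}\,\frac{\phi_{\mathbf q}}{E_{\mathbf{kq}}+G}.
$$

The state $Ju$ has the form of Chevy's ansatz [13,5]. Here, however, we keep everything that $H$ generates from it. Direct application of $H$ gives the exact identity

$$
HJu-hu=\sum_{\mathbf q}\sigma_{\mathbf q}\phi_{\mathbf q}|\mathbf q\rangle-G\,Xu+|r\rangle, \tag{11}
$$

with

$$
\sigma_{\mathbf q}=\frac{g^2m_r\Lambda}{\pi^2}-\frac{g^2}V\sum_{\mathbf k}\frac1{E_{\mathbf{kq}}+G},\qquad
|r\rangle=\frac g{\sqrt V}\sum_{\mathbf k,\mathbf q,\mathbf q'}A_{\mathbf{kq}}\,d^\dagger_{\mathbf q+\mathbf q'-\mathbf k}c_{\mathbf q'}c^\dagger_{\mathbf k}c_{\mathbf q}|{\rm FS}\rangle .
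$$

The three terms on the right of Eq. (11) are mutually orthogonal.

### 2. Bound on the neglected processes

**Lemma.** *If $|\phi_{\mathbf q}|$ is a non-increasing function of $q$, then*

$$
\|Xu\|\le\delta\|\phi\|,\qquad \|HJu-hu\|\le5G\delta\|\phi\|. \tag{12}
$$

*Proof.* At fixed $\Lambda$, the summands over $\mathbf k$ are bounded and Lipschitz. The sums therefore converge to integrals uniformly in $\mathbf q$. We write $\int_{\mathbf k}=\int d^3k/(2\pi)^3$.

*Size of the dressing.* By Eq. (10), $\|Xu\|^2\le\sum_{\mathbf q}|\phi_{\mathbf q}|^2\,\Theta(q)$, where

$$
\Theta(q)=(2Mg)^2\int_{k>k_F}\frac{1}{(|\mathbf k-\mathbf q|^2+\beta^2)^2},\qquad \beta^2=2MG\ge sk_F^2 .
$$

The same integral over $k<k_F$ is a convolution of two radially non-increasing functions, and so is non-increasing in $q$. Hence $\Theta$ is non-decreasing. Chebyshev's inequality for oppositely ordered functions then gives $\|Xu\|^2\le\|\phi\|^2\langle\Theta\rangle$.

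Let $S(p)$ be the fraction of the Fermi sea that leaves it under a shift by $\mathbf p$. It equals $3p/4k_F-p^3/16k_F^3$ for $p<2k_F$, and 1 otherwise. Thus $S(p)\le\min(1,p/p_1)$ with $p_1=4k_F/3$, and

$$
\langle\Theta\rangle=\frac{(2Mg)^2}{2\pi^2}\int_0^\infty\frac{p^2S(p)\,dp}{(p^2+\beta^2)^2}\le\frac{(2Mg)^2}{2\pi^2p_1}\Big[\frac12\ln\Big(1+\frac{p_1^2}{\beta^2}\Big)+1\Big]\le\delta^2 .
$$

The last step uses $(2Mg)^2/(2\pi^2p_1)=9\rho^2s^2/4$.

*Two-hole term.* Antisymmetry of the holes gives

$$
\|r\|^2=\frac{g^2}{2V}\sum_{\mathbf k,\mathbf q,\mathbf q'}|A_{\mathbf{kq}}-A_{\mathbf{kq}'}|^2=\frac{g^2}V\sum_{\mathbf k}\Big[N\sum_{\mathbf q}|A_{\mathbf{kq}}|^2-\Big|\sum_{\mathbf q}A_{\mathbf{kq}}\Big|^2\Big]\le G^2\|Xu\|^2 .
$$

*Molecular shift.* We have $\int_{k<\Lambda}2m_r/\kappa^2=m_r\Lambda/\pi^2+O(1/\Lambda)$ and $2m_rg^2=6\pi^2sG/k_F$. With $b=sk_F^2-\lambda^2q^2$, the limit of $\sigma_{\mathbf q}$ is

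$$
\sigma_{\mathbf q}=\frac{6\pi^2sG}{k_F}\Big[\int_{k<k_F}\frac1{\kappa^2}+\int_{k>k_F}\frac{b}{\kappa^2(\kappa^2+b)}\Big].
$$

The first integral is positive. It is at most $k_F/2\pi^2$, its value for a ball centred on $\kappa=0$.

If $b\ge0$, the second integral lies between $0$ and $\sqrt b/4\pi\le k_F\sqrt s/4\pi$.

If $b<0$, it is negative, and Eq. (10) gives $\kappa^2+b\ge|\mathbf k-\mathbf q|^2/\rho$. Using $\int_{\mathbf k}k^{-2}|\mathbf k-\mathbf v|^{-2}=1/(8v)$ with $v=\lambda q$, its magnitude is at most $\rho\lambda q/8\le(M/m)k_F/8$.

Together these estimates give

$$
-\frac{3\pi^2}4\frac Mm\,sG\le\sigma_{\mathbf q}\le3\Big(1+\frac\pi2\sqrt s\Big)sG,\qquad\text{so}\qquad|\sigma_{\mathbf q}|\le8\rho sG .
$$

For $s\le1$, the expression under the root in $\delta$ exceeds $3/2$, which implies $(8\rho s)^2\le19\delta^2$. Adding the squared norms in Eq. (11) yields $\|HJu-hu\|^2\le21G^2\delta^2\|\phi\|^2$. ∎

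### 3. Repulsive polaron at arbitrary mass ratio

We prove Theorem 1. For $E>\nu$, the right side of the first equation in (1) is positive and decreases from $G^2\langle1/w_q\rangle=3G^2/W$ to zero. There is therefore a unique root, and it is positive.

This root is the infinite-volume limit of the largest eigenvalue of $h$. The normalized eigenvector has

$$
u_1=\sqrt Z,\qquad\phi_{\mathbf q}=\frac{g\sqrt{Z/V}}{E-\nu+w_q},\qquad\|\phi\|^2=1-Z,
$$

so the Lemma applies. Set $\psi=Ju/\|Ju\|$. Then Eq. (2) follows from $1\le\|Ju\|^2\le1+\delta^2$ and

$$
(H-E)Ju=(HJu-hu)-E\,Xu .
$$

Now let $\nu=0$. Then

$$
\frac1Z-1\le\frac{G^2}{E}\Big\langle\frac1{E+w_q}\Big\rangle=1,
$$

which gives $Z\ge1/2$. Equation (1) also gives $E\le G$, and hence $E\ge G^2/(G+W)$.

If $G\ge W$, this implies $G/E\le2$. If $G<W$, then $E\ge G^2/2W$, and

$$
1-Z\le3G^2\int_0^\infty\frac{z^2\,dz}{(E+Wz^2)^2}=\frac{3\pi G^2}{4W^{3/2}E^{1/2}} .
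$$

It follows that $G^2(1-Z)/E^2\le3\sqrt2\,\pi\,W/G<16\,W/G$.

Since $W/G=\lambda^2/s$, both cases give $G\sqrt{1-Z}/E\le4\max(1,\lambda/\sqrt s)$. Inserting this in $\gamma$ completes the proof. ∎

For the spectral statement, let $\Pi$ project onto $|H-E|\le\zeta$. Then $\|(1-\Pi)\psi\|\le\gamma/\zeta$, so

$$
\|\Pi|1\rangle\|\ge\sqrt{Z/(1+\delta^2)}-\gamma/\zeta .
$$

A window with $\gamma\ll\zeta\ll E$ therefore contains weight at least $Z-o(1)$.

### 4. Two-line spectrum and Rabi oscillations

We prove Theorem 2. Let $|B\rangle=N^{-1/2}\sum_{\mathbf q}|\mathbf q\rangle$ and $X|0\rangle=0$. Take a unit vector $u$ in the span of $|0\rangle,|1\rangle,|B\rangle$. The molecular amplitudes of $u$ and of $h_3u$ are constant in $\mathbf q$, so the Lemma applies to both.

The vector $H_{\rm rf}Ju-Jh_3u$ has four contributions:

- The residual (11) has norm at most $5G\delta$.
- The band energies $w_q$, omitted in $h_3$, contribute at most $W$.
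- The rf term acting on $Xu$ contributes at most $\Omega_0\delta/2$.
- The term $-Xh_3u$ has norm at most $(G+|\nu|)\delta$.

These bounds sum to $\eta$. Integrating the derivative of $e^{-iH_{\rm rf}(t-\tau)}Je^{-ih_3\tau}u$ over $\tau$ gives

$$
\|e^{-iH_{\rm rf}t}Ju-Je^{-ih_3t}u\|\le\eta|t| .
$$

The map $J$ leaves $|0\rangle$ and $|1\rangle$ unchanged, and the range of $X$ is orthogonal to both. This proves Eq. (3). ∎

For $\Omega_0=0$, the Fourier transform of the spectrum is within $\eta|t|$ of $Z_+e^{-iE_+t}+Z_-e^{-iE_-t}$. By Lévy's continuity theorem, the spectrum in units of $G$ converges to the two lines (4) when $\eta/G\to0$ at fixed $\nu/G$.

To prove Eq. (9), let $|\pm\rangle$ be the eigenvectors belonging to $E_\pm$. The state $|0\rangle$ couples to them with strengths $c_\pm=\sqrt{Z_\pm}\,\Omega_0/2$. Define

$$
h_2=c_+\big(|0\rangle\langle+|+|+\rangle\langle0|\big),\qquad Y|0\rangle=|0\rangle+\frac{c_-}D|-\rangle,\qquad Y|+\rangle=|+\rangle .
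$$

At $\Delta=E_+$, the operator $(h_3-E_+)Y-Yh_2$ maps $|0\rangle$ to $(c_-^2/D)|0\rangle$ and $|+\rangle$ to $-(c_+c_-/D)|-\rangle$. Its norm is thus at most $\Omega_0^2/4D$.

The same integration as above bounds the error in the evolution of $Y|0\rangle$ by $\Omega_0^2|t|/4D$. Replacing $Y|0\rangle$ by $|0\rangle$ costs at most $\Omega_0/2D$. Adding Eq. (3) gives Eq. (9). ∎

### 5. Three-body decay rate

We now take $\lambda\to0$ at fixed $x,y>0$. In this limit $G^2=xy\,\epsilon_F^2$ and $1-Z_+=x/(x+y)$.

**Closure of two-body decay.** A bare impurity with kinetic energy of order $\epsilon_F$ has momentum $p\sim\sqrt\lambda\,k_F$. It hybridizes with its own collective molecule–hole state, giving the bands

$$
E_\pm(p)=\frac12\Big(\frac{p^2}{2M}+\nu\Big)\pm\sqrt{\frac14\Big(\frac{p^2}{2M}-\nu\Big)^2+G^2}.
$$

They satisfy $E_+(p)\ge E_+$ and $E_-(p)<\nu$. A particle–hole pair of this momentum carries energy $O(\sqrt\lambda)\,\epsilon_F$, which cannot bridge the gap $y\epsilon_F$. Approximations that give the final impurity a parabolic dispersion miss this gap. At $p\sim k_F$, the lower band has merged into the molecule–hole continuum, and the decay becomes the following process.

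**Golden rule.** The residual $|r\rangle$ contains a molecule, a particle and two holes. To leading order, these states have energy

$$
\nu+(\mathbf k-\mathbf q)\cdot(\mathbf k-\mathbf q')/m .
$$

Since $E_{\mathbf{kq}}\simeq|\mathbf k-\mathbf q|^2/2M\gg G$, the matrix element is, up to a sign,

$$
\sqrt{\frac{1-Z_+}N}\,\frac{4\pi\alpha}V\Big(\frac1{|\mathbf k-\mathbf q|^2}-\frac1{|\mathbf k-\mathbf q'|^2}\Big),\qquad \alpha=\frac1{2m_rR^*}=\frac{3\pi}{2}\,\frac{\lambda xy\,\epsilon_F}{k_F}.
$$

The coupling $\alpha k_F/\epsilon_F$ is of order $\lambda$, which is the basis for using the golden rule. The other terms of the residual reach the same final states only with a further factor $\lambda$. Each additional pair costs a probability $O(\delta^2)$. Final-state interactions shift the levels by $O(\lambda)\epsilon_F$, up to logarithms, which is small compared with the released energy.

Summing over $\mathbf k$ and over unordered pairs of holes gives

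$$
\Gamma=\frac{3}{16\pi^4}\,(1-Z_+)\,\frac{(\alpha k_F)^2}{\epsilon_F}\,I(y).
$$

With momenta in units of $k_F$, $\mathbf p=\mathbf q-\mathbf k$ and $\mathbf p'=\mathbf q'-\mathbf k$, the integral is

$$
I(y)=\int_{q,q'<1<k}d^3k\,d^3q\,d^3q'\,\Big(\frac1{p^2}-\frac1{p'^2}\Big)^2\delta_{\rm D}(y-2\mathbf p\cdot\mathbf p'), \tag{13}
$$

where $\delta_{\rm D}$ is the Dirac function. This is Eq. (6), with

$$
f(y)=\frac{27}{64\pi^2}\,y^2I(y).
$$

Since $|p-p'|\le2$, energy conservation forces $p,p'\ge\sqrt{1+y/2}-1$. The Coulomb singularities are therefore never reached.

**Small $y$.** Either $p$ or $p'$ is then of order $y$, and the two regions contribute equally. For small $p$, the vector $\mathbf k$ lies at the Fermi surface with measure $2\pi p\,c\,dc$, where $c=-\hat{\mathbf k}\cdot\hat{\mathbf p}\in(0,1)$. The integral over $\mathbf q'$ equals $(\pi/2p)[1-(z-c)^2]_+$, with $z=y/2p$. Hence

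$$
I(y)\simeq\frac{16\pi^3}y\int_0^1c\,dc\int_0^{1+c}dz\,[1-(z-c)^2]=\frac{48\pi^3}{5y}.
$$

**Large $y$ and the upper bound.** Set $\mathbf Q=(\mathbf q-\mathbf q')/2$ and $\mathbf K=\mathbf k-(\mathbf q+\mathbf q')/2$. Energy conservation gives $K^2=Q^2+y/2$.

Dropping the condition $k>1$ can only increase $I$. It changes nothing for $y\ge8$, because then $k\ge K-1\ge1$. The centre-of-mass integral becomes the overlap volume of two unit balls, and the angular integral is elementary. The result, with equality for $y\ge8$, is

$$
f(y)\le18\pi y^2\int_0^1dQ\,Q^2\Big(1-\frac{3Q}2+\frac{Q^3}2\Big)K\mathcal A, \tag{14}
$$

where

$$
\mathcal A=\frac8{y^2}-\frac{1}{QK(K^2+Q^2)}\ln\frac{K+Q}{K-Q}.
$$

With $\tau=Q/K$, one has the expansion

$$
K^4\mathcal A=2\sum_{j\ge1}\big[j+1-(-1)^jL_j\big]\tau^{2j},\qquad L_j=\sum_{i=0}^j\frac{(-1)^i}{2i+1}\in\Big[\frac23,1\Big].
$$

The coefficient of $\tau^2$ is $16/3$. Each later coefficient is at most $2(j+2)\le16j/3$. Therefore $K^4\mathcal A\le\frac{16}3\tau^2/(1-\tau^2)^2$, and

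$$
K\mathcal A\le\frac{16}3\,Q^2\,(2/y)^{5/2},
$$

with asymptotic equality as $y\to\infty$. The remaining integral is $\int_0^1Q^4(1-3Q/2+Q^3/2)\,dQ=1/80$. This gives $f(y)\le24\sqrt2\,\pi/(5\sqrt y)$, the large-$y$ limit in Eq. (6), and Eq. (7).

### 6. Coulomb suppression of the decay

We finally let $\lambda\to0$ at fixed $\xi$, with $x\sim y\sim\lambda^{-2/3}$. Since $s\sim\lambda^{1/3}$, Theorem 2 still applies. We restore the dimensions of momenta.

The outgoing relative momentum is $K\simeq k_F\sqrt{y/2}\gg k_F$. Recombination is thus a short-distance event involving two fermions, and Pauli blocking of the products is negligible. The pair sees a uniform impurity amplitude $\sqrt{Z_+/V}$, up to relative fluctuations of order $\delta$. Interactions with the other fermions, of order $\alpha k_F\sim sG$, are small compared with the released energy.

Let $v_j$ be the amplitude for fermion $j$ to be bound in the molecule. It generates an impurity wave $-Mgv_j/(2\pi r)$ at distance $r$, as long as $r\ll(MG)^{-1/2}$. This range includes $r\sim1/K$. The uniform source drives the combination $v_1=v_2\equiv v$. Using $Mg^2/2\pi\simeq\alpha$, we obtain

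$$
\Big(\frac{\nabla^2+K^2}m+\frac\alpha r\Big)v(\mathbf r)=g\sqrt{Z_+/V}\;\psi_{\mathbf Q}(\mathbf r).
$$

Here $\psi_{\mathbf Q}\propto\sin(\mathbf Q\cdot\mathbf r)\simeq\mathbf Q\cdot\mathbf r$ is the free wavefunction of the pair.

The outgoing amplitude is the overlap of this $p$-wave source with the regular Coulomb function of parameter $-\xi$, where $\xi=m\alpha/2K$ agrees with Eq. (8). That function is [14]

$$
F_1(z)=C_1z^2e^{-iz}\,{}_1F_1(2+i\xi;4;2iz),\qquad C_1^2=\frac{2\pi\xi(1+\xi^2)}{9(1-e^{-2\pi\xi})},
$$

with $z=Kr$. We use the Laplace transform

$$
\int_0^\infty z^3e^{-\omega z}\,{}_1F_1(2+i\xi;4;2iz)\,dz=6\,\omega^{-2+i\xi}(\omega-2i)^{-2-i\xi}.
$$

Differentiating with respect to $\omega$ and setting $\omega=i+0^+$ gives

$$
\int_0^\infty z^2F_1(z)\,e^{-0^+z}\,dz=-12\,\xi\,C_1e^{-\pi\xi}.
$$

The first-order value, $-4\xi$, corresponds to the golden rule of Sec. 5. The squared ratio of the two amplitudes is $9C_1^2e^{-2\pi\xi}=P(\xi)$, which establishes Eq. (8).

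This is the leading term at fixed $\xi$. If instead $\xi$ grows at fixed $\lambda$, channels suppressed by powers of $s$ may eventually exceed the exponentially small term.

## References

1. C. Kohstall et al., Nature **485**, 615 (2012); arXiv:1112.0020.
2. F. Scazza et al., Phys. Rev. Lett. **118**, 083602 (2017).
3. P. Massignan, EPL **98**, 10012 (2012).
4. P. Massignan, Z. Yu and G. M. Bruun, Phys. Rev. Lett. **110**, 230401 (2013).
5. C. Trefzger and Y. Castin, arXiv:1112.4364; R. Qi and H. Zhai, arXiv:1112.1282.
6. H. S. Adlong et al., Phys. Rev. Lett. **125**, 133401 (2020).
7. X. Chen, E. Dizer, E. Ramos Rodríguez and R. Schmidt, Phys. Rev. Lett. **135**, 193401 (2025); M. Rautenberg et al., arXiv:2609.09129; J. Hennebichler et al., arXiv:2606.21567.
8. A. Imamoglu, O. Cotlet and R. Schmidt, arXiv:2006.15963.
9. D. Mitrouskas and P. Pickl, arXiv:2105.02841; D. V. Hoang and P. Pickl, arXiv:2406.08028.
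10. D. S. Petrov, Phys. Rev. Lett. **93**, 143201 (2004).
11. D. S. Petrov, Phys. Rev. A **67**, 010703 (2003); G. M. Bruun and P. Massignan, Phys. Rev. Lett. **105**, 020403 (2010).
12. Y. Castin and E. Tignone, Phys. Rev. A **84**, 062704 (2011); D. S. Petrov, arXiv:1206.5752.
13. F. Chevy, Phys. Rev. A **74**, 063628 (2006).
14. M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions*, Sec. 14.1.
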